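# Kernels of characters of Hopf algebras without semisimplicity and without centrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burciu proved that the normal Hopf subalgebras of a semisimple Hopf algebra $H$ are exactly the kernels of the characters that are central in $H^*$. We remove the semisimplicity hypothesis. In any finite-dimensional complex Hopf algebra, the kernel of a module is determined by its character, and the kernels of central characters are exactly the normal Hopf subalgebras with semisimple quotient. For semisimple modules, centrality implies normality even when $H$ is infinite-dimensional. We also answer Burciu's question whether all kernels in a semisimple Hopf algebra are normal. The smallest counterexample has dimension 12, and every finite lattice with at least two elements is the lattice of kernels of a simple semisimple Hopf algebra.

## 1. Introduction

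The ground field is $k=\mathbb C$, except in Theorem C. Modules and comodules are nonzero and finite-dimensional. We write $\Delta(h)=h_1\otimes h_2$ and $K^+=K\cap\ker\varepsilon$.

A Hopf subalgebra $K\subseteq H$ is *normal* if it is stable under both adjoint actions, and then $H/\!/K=H/HK^+$. A Hopf algebra $H$ is *simple* if $k$ and $H$ are its only normal Hopf subalgebras.

Let $M$ be an $H$-module, with representation $\rho$ and character $\chi_M\in H^*$. We call $\chi_M$ *central* if it lies in the centre of the algebra $H^*$. The *kernel* $H_M$ is the largest subcoalgebra of $H$ on which $\rho=\varepsilon(\cdot)\,\mathrm{id}$. The family of subcoalgebras with this property contains $k1$ and is closed under sums, products and the antipode. Hence $H_M$ is a Hopf subalgebra. It acts through $\varepsilon$ on every tensor power of $M$. For semisimple $H$ it is the kernel defined in [B1]; see [B2].

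For a right $H$-comodule $W$, equivalently a left $H^*$-module when $\dim H<\infty$, let $\mathrm{cf}(W)\subseteq H$ be its coefficient coalgebra and $d_W\in H$ its character.

### Previous results

For **semisimple** $H$, Burciu [B1] proved the following.

1. One has $|\chi_M(d_W)|\le\dim M\dim W$. Moreover $\chi_M(d_W)=\dim M\dim W$ if and only if $\mathrm{cf}(W)\subseteq H_M$.
2. (Main theorem.) A Hopf subalgebra is normal if and only if it is the kernel of a central character.

The proofs use the finiteness of the exponent and idempotent integrals.

In [B3] Burciu studied kernels of modules over arbitrary Hopf algebras, together with the one-sided kernels
$$\mathrm{LKer}(M)=\{h: h_1\otimes\rho(h_2)=h\otimes1\},\qquad \mathrm{RKer}(M)=\{h:\rho(h_1)\otimes h_2=1\otimes h\}.$$
For finite-dimensional $H$ he showed that the left kernels are the normal left coideal subalgebras, and that $K$ is normal if and only if it acts trivially on $H/HK^+$. The result on central characters in [B3] still assumes semisimplicity. So does the description of left kernels by character tables due to Cohen and Westreich [CW].

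Whether centrality is needed in (2) is recorded as an open question in [BK] and [B2]. In [B2], a semisimple Hopf algebra is said to have *property* (N) if the kernels of all its irreducible characters are normal, and this property is shown to be self-dual. I know of no answer to the question in the literature.

### New results

**Theorem A.** *Let $H$ be any finite-dimensional Hopf algebra and $K$ a Hopf subalgebra. The following are equivalent.*

1. *$K=H_M$ for a module $M$ with central character.*
2. *$K$ is normal and $H/\!/K$ is semisimple.*

*Moreover, every $M$ as in (1) is semisimple, and $HK^+=\bigcap_{n\ge0}\mathrm{Ann}(M^{\otimes n})$.*

For semisimple $H$ this is the main theorem of [B1]. The proof rests on the next two theorems.

**Theorem B.** *Let $H$ be any finite-dimensional Hopf algebra, $M$ a module and $W$ a comodule. Then $|\chi_M(d_W)|\le\dim M\dim W$, and*
$$\chi_M(d_W)=\dim M\dim W\iff \mathrm{cf}(W)\subseteq H_M .$$
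*In particular, $H_M$ depends only on $\chi_M$.*

**Theorem C.** *Let $H$ be a Hopf algebra of any dimension over any field, and let $M$ be a module with central character. Assume that $M$ is absolutely simple, or that $M$ is semisimple and the characteristic is $0$. Then $\mathrm{LKer}(M)=\mathrm{RKer}(M)=H_M$, and $H_M$ is normal.*

The remaining two theorems settle Burciu's question.

**Theorem D.** *The least dimension of a semisimple Hopf algebra without property* (N) *is $12$.*

**Theorem E.** *Let $\Gamma$ be a finite group. Let $\mathcal F$ be a family of normal subgroups of $\Gamma$ that contains the trivial subgroup and is closed under intersection. Then there is a simple, semisimple, triangular Hopf algebra $H\supsetneq k\Gamma$ whose kernels are exactly $H$ and the group algebras $kD$ with $D\in\mathcal F$.*

*Consequently, every finite lattice with at least two elements is isomorphic to the lattice of kernels of a simple, semisimple, triangular Hopf algebra.*

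For a group algebra the lattice of kernels is the lattice of normal subgroups, so it is modular. Theorem E shows that for Hopf algebras there is no restriction on this lattice, even when there are no nontrivial normal Hopf subalgebras.

## 2. Results used

In (F1)–(F4), $H$ is finite-dimensional.

**(F1)** [Mo, §§3.1, 3.4] For a Hopf subalgebra $K$ one has $\dim H/HK^+=\dim H/\dim K$. It is normal if and only if $HK^+=K^+H$. In that case, for the projection $\pi:H\to H/\!/K$,
$$K=\{h:h_1\otimes\pi(h_2)=h\otimes1\}=\{h:\pi(h_1)\otimes h_2=1\otimes h\}.$$

**(F2)** Every sub-bialgebra of $H$ is a Hopf subalgebra. For a module $M$, the ideal $I_M=\bigcap_{n\ge0}\mathrm{Ann}(M^{\otimes n})$ is a Hopf ideal [PQ], and $I_M=\mathrm{LKer}(M)^+H$ [B3, §2].

**(F3)** [LR] $H$ is semisimple if and only if $H^*$ is. In that case the regular character of $H$ is a two-sided integral in $H^*$.

**(F4)** [EG2, §2] There is an integer $q\geq 1$, the quasi-exponent, with the following property. For every positive multiple $n$ of $q$, one has $S^{2n}=\mathrm{id}$, and the map
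$$T_n(h)=h_1S^{-2}(h_2)\cdots S^{-2n+2}(h_n)$$
is unipotent in the convolution algebra $\mathrm{End}(H)$. In [EG2] this is written as $\sum_j(-1)^j\binom Nj T_{nj}=0$ for some $N$. The two forms agree because $S^{2n}=\mathrm{id}$ gives $T_{nj}=T_n^{*j}$.

**(F5)** [Mv], [EG1, §§4–5] Suppose a finite group $V$ has an irreducible projective representation of dimension $|V|^{1/2}$. Then $kV$ has a *minimal twist*, that is, a Drinfeld twist $J\in kV\otimes kV$ such that the left tensor components of $J_{21}^{-1}J$ span $kV$. For any finite group $G\supseteq V$, the algebra $kG$ with coproduct $\Delta^J=J^{-1}\Delta(\cdot)J$ is a semisimple triangular Hopf algebra $(kG)^J$.

## 3. Proof of Theorem C

Put $\chi=\chi_M$. The form $(x,y)\mapsto\mathrm{Tr}(xy)$ is nondegenerate on $\rho(H)$. If $M$ is absolutely simple, this holds because $\rho(H)=\mathrm{End}(M)$. In the other case, the radical of the form is an ideal whose elements satisfy $\mathrm{Tr}(x^n)=0$ for all $n\ge1$. It is therefore a nil ideal of the semisimple algebra $\rho(H)$, so it is zero.

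Centrality of $\chi$ means that
$$\chi(b_1)b_2=b_1\chi(b_2)\qquad(b\in H).\tag{3.1}$$

Let $h\in\mathrm{LKer}(M)$ and $a\in H$. Using (3.1) for $ha$, then the definition of $\mathrm{LKer}(M)$, then (3.1) for $a$, we get
$$\chi(h_1a_1)\,h_2a_2=h_1a_1\,\chi(h_2a_2)=ha_1\,\chi(a_2)=\chi(a_1)\,ha_2 .$$
Regard the two ends as linear maps of $a$, and convolve them on the right with $S$. This gives
$$\chi(h_1a)\,h_2=\chi(a)\,h\qquad\text{for all }a\in H.$$
By nondegeneracy, $\rho(h_1)\otimes h_2=1\otimes h$. So $h\in\mathrm{RKer}(M)$.

Conversely, for $h\in\mathrm{RKer}(M)$ we have
$$a_1h_1\,\chi(a_2h_2)=\chi(a_1h_1)\,a_2h_2=\chi(a_1)\,a_2h=a_1h\,\chi(a_2).$$
Convolving on the left with $S$ gives $h_1\chi(ah_2)=h\chi(a)$ for all $a$. So $h\in\mathrm{LKer}(M)$.

Put $L=\mathrm{LKer}(M)=\mathrm{RKer}(M)$. By coassociativity, the first description gives $\Delta(L)\subseteq H\otimes L$ and the second gives $\Delta(L)\subseteq L\otimes H$. So $L$ is a subcoalgebra. It acts on $M$ through $\varepsilon$, hence $L\subseteq H_M$. The reverse inclusion is immediate.

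Finally, let $h\in\mathrm{LKer}(M)$ and $a\in H$. Then
$$(\mathrm{id}\otimes\rho)\Delta(a_1hS(a_2))=a_1h_1S(a_4)\otimes\rho(a_2h_2S(a_3))=a_1hS(a_2)\otimes1 .$$
So $\mathrm{LKer}(M)$ is stable under the left adjoint action, as observed in [B3]. Symmetrically, $\mathrm{RKer}(M)$ is stable under $h\mapsto S(a_1)ha_2$. Hence $H_M=L$ is normal. ∎

## 4. Proof of Theorem B

As in [B1], consider the operator
$$R_{M,W}:M\otimes W\to M\otimes W,\qquad m\otimes w\mapsto w_1m\otimes w_0 .$$
Its trace is $\chi_M(d_W)$. It is the action of the canonical element of $H\otimes H^*$. This element corresponds to $\mathrm{id}_H$ when $H\otimes H^*$ is identified with the convolution algebra $\mathrm{End}(H)$.

For semisimple $H$ this operator has finite order, which gives the theorem at once. In general it need not be diagonalizable. The main point is to show that *if it is unipotent, then it is the identity*.

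The following consequence of (F4) is essentially known; compare [Sh, §4].

**Lemma 4.1.** *The eigenvalues of $R_{M,W}$ are roots of unity.*

*Proof.* It suffices to show that some convolution power $\mathrm{id}^{*n}$, $n\geq1$, is unipotent. This property passes to Hopf subalgebras. The Hopf automorphism $S^{-2}$ has finite order, so we may replace $H$ by its smash product with the cyclic group generated by $S^{-2}$. Thus we may assume that $S^{-2}(h)=ghg^{-1}$ for a grouplike element $g\in H$.

Choose a positive multiple $n$ of the quasi-exponent with $g^n=1$. Then
$$T_n(h)=(h_1g)(h_2g)\cdots(h_ng)=\mathrm{id}^{*n}(hg).$$
The map $h\mapsto hg$ is a coalgebra automorphism, so precomposition with it is an automorphism of the convolution algebra. Since $T_n$ is unipotent by (F4), so is $\mathrm{id}^{*n}$. ∎

The lemma gives
$$|\chi_M(d_W)|\le\dim M\dim W.\tag{4.1}$$

Call the pair $(M,W)$ *tight* if $\chi_M(d_W)=\dim M\dim W$. Both sides of this equation are additive on short exact sequences in each variable. By (4.1), a pair is therefore tight if and only if all pairs of its composition factors are tight.

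**Lemma 4.2.** *If $(M,W)$ is tight, then so is $(M^{\otimes n},W^{\otimes m})$ for all $n,m\ge0$.*

*Proof.* Let $X$ be the operator by which $\chi_M\in H^*$ acts on $W$. Since $\chi_M^n=\chi_{M^{\otimes n}}$, inequality (4.1) gives
$$|\mathrm{Tr}X^n|\le(\dim M)^n\dim W .$$
So the series $\sum_n\mathrm{Tr}(X^n)z^n$ converges for $|z|<1/\dim M$. It is the expansion of $\sum_\lambda(1-\lambda z)^{-1}$, where $\lambda$ runs over the eigenvalues of $X$ with multiplicity. Hence every eigenvalue satisfies $|\lambda|\le\dim M$.

By tightness the eigenvalues sum to $\dim M\dim W$, so they all equal $\dim M$. Thus $\mathrm{Tr}X^n=(\dim M)^n\dim W$, which says that $(M^{\otimes n},W)$ is tight.

Now apply the same argument to the action of $d_W\in H$ on $M^{\otimes n}$, using $d_W^m=d_{W^{\otimes m}}$. ∎

**Lemma 4.3.** *Let $B$ be a finite-dimensional Hopf algebra over which every pair is tight. Then $B=k$.*

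*Proof.* Let $\chi_B$ be the regular character. Since $B\otimes B$ is a free $B$-module, $e=\chi_B/\dim B$ is an idempotent of $B^*$. Tightness of the pair formed by the regular $B$-module and the regular $B^*$-module says that $e$ has trace $\dim B$ on $B^*$. Hence $e$ is the unit $\varepsilon$ of $B^*$.

So $\chi_B(x^n)=0$ for all $x\in B^+$ and $n\ge1$. Therefore $B^+$ is a nil ideal, hence nilpotent.

Suppose $B^+\ne0$. Then $(B^+)^2\ne B^+$, so there is a nonzero functional vanishing on $k1+(B^+)^2$. It is a primitive element of $B^*$. In characteristic $0$ the powers of a nonzero primitive element are linearly independent, which contradicts $\dim B<\infty$. ∎

*Proof of Theorem B.* If $\mathrm{cf}(W)\subseteq H_M$, then $R_{M,W}=\mathrm{id}$ and the pair is tight.

Conversely, let $(M,W)$ be tight. Put
$$A=\sum_{m\ge0}\mathrm{cf}(W^{\otimes m}),\qquad I=\bigcap_{n\ge0}\mathrm{Ann}_A(M^{\otimes n}),\qquad B=A/I .$$
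By (F2), $A$ is a Hopf subalgebra of $H$ and $B$ is a quotient Hopf algebra of $A$.

For $N$ large, $M'=\bigoplus_{n=0}^N M^{\otimes n}$ is a faithful $B$-module. Also, the $B$-comodule $W'=\bigoplus_{m=0}^NW^{\otimes m}$ has coefficient coalgebra $B$, so it is a faithful $B^*$-module. The operator $R_{M',W'}$ is the same whether it is computed over $H$, $A$ or $B$. By Lemma 4.2, the pair $(M',W')$ is tight over $B$.

Every simple module of a finite-dimensional algebra is a composition factor of any faithful module. Hence all pairs of simple objects over $B$ are tight, and so all pairs over $B$ are tight. Lemma 4.3 gives $B=k$. Thus $A$ acts on $M$ through $\varepsilon$, and $\mathrm{cf}(W)\subseteq A\subseteq H_M$.

Every nonzero subcoalgebra is its own coefficient coalgebra. So $H_M$ is the sum of the $\mathrm{cf}(W)$ with $\chi_M(d_W)=\chi_M(1)\dim W$, and this depends only on $\chi_M$. ∎

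The theorem fails in infinite dimension, as $k\mathbb Z$ acting by a nontrivial unipotent matrix shows.

Theorem B turns the module-theoretic normality criterion of [B3] into a single numerical equation.

**Corollary 4.4.** *Let $K$ be a Hopf subalgebra of a finite-dimensional Hopf algebra $H$, and let $d_K$ be the character of the right comodule $K$. Then $K$ is normal if and only if $\chi_{H/HK^+}(d_K)=\dim H$.*

*Proof.* By (F1) and Theorem B, the equation holds if and only if $K$ acts trivially on $H/HK^+$, that is, $K^+H\subseteq HK^+$. The antipode interchanges these two spaces, so they have the same dimension. Now apply (F1). ∎

## 5. Proof of Theorem A

**(1) ⇒ (2).** Let $\chi=\chi_M$, and let $M_0$ be the direct sum of the composition factors of $M$. By Theorem B, $K=H_{M_0}$. By Theorem C, $K$ is normal and equals $\mathrm{LKer}(M_0)$. By (F1) and (F2), $I_{M_0}=K^+H=HK^+$.

Put $B=H/\!/K$. The tensor powers of $M_0$ are jointly faithful over $B$. The kernel $B_{M_0}$ acts through $\varepsilon$ on all of them, so $B_{M_0}=k1$. Also, $\chi$ lies in the subalgebra $B^*\subseteq H^*$ and is central there.

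Let $P$ be the projective cover of the trivial $B^*$-module. The central element $\chi$ acts on the indecomposable module $P$ with a single eigenvalue. Its action on the trivial quotient of $P$ shows that this eigenvalue is $\chi(1)$. Hence
$$\chi(d_P)=\chi(1)\dim P .$$
Theorem B, applied to $B$, gives $\mathrm{cf}(P)\subseteq B_{M_0}=k1$. So $P$ is the trivial module, which is therefore projective. By Maschke's theorem for Hopf algebras, $B^*$ is semisimple. By (F3), so is $B$.

Since $M$ is a $B$-module, it is semisimple. So $M\cong M_0$ and $I_M=HK^+$. This also proves the last assertion of the theorem.

**(2) ⇒ (1).** Let $\pi:H\to B=H/\!/K$ be the projection, and take $M=B$. Then $K\subseteq H_M\subseteq\mathrm{LKer}(M)$, and $\mathrm{LKer}(M)=K$ by (F1). So $H_M=K$.

By (F3), $\varphi=\chi_M/\dim B$ equals $\lambda\circ\pi$, where $\lambda\in B^*$ is a two-sided integral with $\lambda(1)=1$. Define
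$$E(h)=h_1\varphi(h_2),\qquad E'(h)=\varphi(h_1)h_2 .$$
The integral property and the two descriptions of $K$ in (F1) show that $E$ and $E'$ map $H$ into $K$. Both are the identity on $K$, and they commute by coassociativity. Therefore $E=E'E=EE'=E'$. This is (3.1), so $\chi_M$ is central. ∎

**Corollary 5.1.** *Let $H$ be a finite-dimensional Hopf algebra.*

1. *$H$ is semisimple if and only if it has a central character with kernel $k1$.*
2. *If $M$ is a simple module with central character, then $\dim M$ divides $\dim H/\dim H_M$.*

*Proof.* Part (1) is the case $K=k1$ of Theorem A. For (2), $M$ is a simple module with central character over the semisimple Hopf algebra $H/\!/H_M$. By a theorem of S. Zhu (see [L]), the dimension of such a module divides the dimension of that semisimple Hopf algebra. ∎

## 6. Proof of Theorem D

**An example of dimension 12.** Let $\tau\in S_3$ be a transposition. Let $k^{S_3}$ be the function algebra, with its basis of delta functions $\delta_a$. Form the smash product
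$$H=k^{S_3}\rtimes\langle t\rangle,\qquad t^2=1,\qquad t\delta_at=\delta_{\tau a\tau},\qquad\Delta(t)=t\otimes t .$$
This is a semisimple Hopf algebra of dimension 12. Since conjugation by $\tau$ fixes $\tau$, the formula $\chi(ft^i)=f(\tau)$ defines a one-dimensional character.

The characters of the simple comodules are the elements $\psi t^i$, with $\psi\in\mathrm{Irr}(S_3)$ and $i\in\{0,1\}$. We have $\chi(\psi t^i)=\psi(\tau)$ and $\varepsilon(\psi t^i)=\psi(1)$. These agree only when $\psi$ is trivial. Since $H$ is cosemisimple, the kernel of $\chi$ is $k\langle t\rangle$.

This kernel is not normal, because the left adjoint action of $\delta_1$ sends $t$ to
$$\sum_{a\in S_3}\delta_a\,t\,\delta_a=(\delta_1+\delta_\tau)t\notin k\langle t\rangle .$$

**Smaller dimensions.** By the classification in dimension at most 11 [Ma], [St], a semisimple Hopf algebra of such dimension is commutative, cocommutative, or the Kac–Paljutkin algebra $H_8$. In the commutative case all Hopf subalgebras are normal. In the cocommutative case all characters are central.

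The group of grouplike elements of $H_8$ is a Klein four-group $\{1,x,y,xy\}$. The algebra $H_8$ is generated by $x,y$ and an invertible element $z$ with $zx=yz$ and $zy=xz$. As a coalgebra, it is the direct sum of $k\langle x,y\rangle$ and one simple coalgebra of dimension 4.

By (F1), every proper Hopf subalgebra therefore lies in $k\langle x,y\rangle$. Again by (F1), the subalgebras $k$, $k\langle xy\rangle$ and $k\langle x,y\rangle$ are normal. The remaining two, $k\langle x\rangle$ and $k\langle y\rangle$, are not kernels, because $x$ acts trivially on a module if and only if $y=zxz^{-1}$ does. ∎

## 7. Proof of Theorem E

We use twisted group algebras. Galindo and Natale [GN] showed that twisting can turn the group algebra of a non-simple group into a simple Hopf algebra. Here we compute the kernels of such a twist, and then construct a group for which they are the prescribed ones.

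### 7.1. Kernels of a twisted group algebra

**Lemma 7.1.** *Let $V\le G$ be finite groups, $J$ a minimal twist of $kV$, and $H=(kG)^J$. Let $M$ be a module and $N=\ker(G\to GL(M))$. Then $I_M$ is the kernel of $\pi:kG\to k[G/N]$. If $N\cap V=1$, then*
$$H_M=k[N\cap C_G(V)].$$

*Proof.* Since $\Delta^J$ is conjugate to $\Delta$, the tensor powers of $M$ formed over $H$ and over $kG$ are isomorphic as modules. So $I_M$ is the same for both Hopf algebras. By the Burnside–Brauer theorem it equals $\ker\pi$.

Suppose $N\cap V=1$, and let $K=H_M$. Then $\pi=\varepsilon(\cdot)1$ on $K$. So for $x\in K$,
$$(\mathrm{id}\otimes\pi)\Delta^J(x)=x\otimes1=(\mathrm{id}\otimes\pi)\Delta^{J,\mathrm{op}}(x).$$
Write $\mathcal R=J_{21}^{-1}J=\sum_{v\in V}r_v\otimes v$. Applying $\mathrm{id}\otimes\pi$ to the identity $\mathcal R\Delta^J(x)=\Delta^{J,\mathrm{op}}(x)\mathcal R$ gives
$$\sum_v r_vx\otimes\pi(v)=\sum_v xr_v\otimes\pi(v).$$
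The elements $\pi(v)$ are linearly independent because $N\cap V=1$. The $r_v$ span $kV$ by minimality. Hence $x$ commutes with $V$.

It follows that $K\otimes K$ commutes with $J$. So $\Delta(x)=J\Delta^J(x)J^{-1}=\Delta^J(x)$ for $x\in K$. Thus $K$ is a subcoalgebra of the untwisted $kG$, and it is spanned by group elements. These lie in $N\cap C_G(V)$.

Conversely, every element of $N\cap C_G(V)$ is grouplike in $H$ and acts trivially on $M$. ∎

### 7.2. A group with a prescribed centralizer

Let $U=\mathbb Z/3\times A_4$ and $T=A_5$. Let $\phi:U\to A_4\subset T$ be the projection. The centralizer of $\phi(U)$ in $T$ is trivial.

**Lemma 7.2.** *The group algebra of $U^4$ has a minimal twist.*

*Proof.* Let $V_4\subset A_4$ be the Klein subgroup. Inflate to $U$ the following two unitary projective representations:

- the 2-dimensional one of $A_4\subset SO(3)=PU(2)$;
- the 3-dimensional Heisenberg representation of $U/V_4\cong(\mathbb Z/3)^2$.

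The trace of the first vanishes on $V_4\setminus\{1\}$, and the trace of the second vanishes outside $V_4$. So the trace of their tensor product vanishes on $U\setminus\{1\}$.

The 36 operators of this tensor product are therefore pairwise orthogonal for the Hilbert–Schmidt inner product, and they span $M_6(k)$. Thus $U$ has an irreducible projective representation of dimension 6, and $U^4$ has one of dimension $6^4$. Now apply (F5). ∎

**Proposition 7.3.** *Let $\Gamma$ and $\mathcal F$ be as in Theorem E. There is a finite group $G$ with trivial centre, containing $\Gamma$ and a subgroup $\widetilde V\cong U^4$ that commutes with $\Gamma$, such that:*

1. *$N\cap\widetilde V=1$ for every proper normal subgroup $N$ of $G$;*
2. *as $N$ ranges over the proper normal subgroups of $G$, the groups $N\cap C_G(\widetilde V)$ are exactly the members of $\mathcal F$.*

*Proof.* Write $\mathcal F=\{D_1,\dots,D_r\}$ with $D_1=1$. Let $V=U_1\times\dots\times U_4$, where each $U_j$ is a copy of $U$, and let $E=V\times\Gamma$.

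**Step 1: a permutation representation of $E$.** For $1\le i\le r$, let
$$X_i=U_1\sqcup U_2\sqcup U_3\sqcup U_4\sqcup\Gamma/D_i\sqcup\Gamma/D_i .$$
The factor $U_j$ acts by left translation on the $j$-th part and fixes the other parts. The factor $\Gamma$ acts by left translation on the last two parts and fixes the others. The kernel of the action of $E$ on $X_i$ is $D_i$.

All these permutations are even. For $\Gamma$ this is because $\Gamma/D_i$ occurs twice. An element of $U$ of even order has order 2 or 6, so it has 18 or 6 cycles of equal length on $U$.

Put
$$X=\bigsqcup_iX_i,\qquad Q=\prod_i\mathrm{Alt}(X_i).$$
Since $D_1=1$, we may regard $E$ as a subgroup of $Q$. We need the following fact, an instance of 2-closure in the sense of Wielandt.

> $(*)$ If $g\in Q$ preserves every $E$-orbit on $X\times X$, then $g\in E$.

To prove it, denote the factors $U_1,\dots,U_4,\Gamma$ by $E_1,\dots,E_5$. Correspondingly $X=Y_1\sqcup\dots\sqcup Y_5$, where $E$ acts on $Y_l$ through $E_l$. Each $Y_l$ contains a point $y_l$ with trivial stabilizer in $E_l$; for $l=5$ this uses $D_1=1$.

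Since $g$ preserves the orbit of $(y_l,y_l)$, we have $gy_l=e_ly_l$ for a unique $e_l\in E_l$. For any $y\in Y_l$, some element of $E_l$ sends $(y_l,y)$ to $(gy_l,gy)$, and that element must be $e_l$. So $g=e_1\cdots e_5\in E$, proving $(*)$.

**Step 2: the groups $G$ and $\widetilde V$.** For $p\in X\times X$, let
$$F(p)=\{j\in\{1,2,3,4\}:U_j\text{ fixes }p\}.$$
Each point of $X$ is moved by at most one $U_j$, so $|F(p)|\ge2$. The function $F$ is invariant under $E$, because each $U_j$ is normal in $E$. It is also invariant under $C_Q(V)$.

Let $\mathcal O$ be the set of $E$-orbits on $X\times X$, and let $\Omega=\mathcal O\times(X\times X)$. Let $Q$ act on $\Omega$ by $g(O,p)=(O,gp)$. This action is faithful and has no fixed point. Define an $E$-invariant colouring $c:\Omega\to\{1,2,3,4\}$ by
$$c(O,p)=\begin{cases}\min F(p)&\text{if }p\in O,\\ \max F(p)&\text{if }p\notin O.\end{cases}$$

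Let $G$ be the wreath product
$$G=T^\Omega\rtimes Q,\qquad (gfg^{-1})(\omega)=f(g^{-1}\omega).$$
For $v=(v_1,\dots,v_4)\in V$, define $f_v\in T^\Omega$ by $f_v(\omega)=\phi(v_{c(\omega)})$. The map $v\mapsto f_v$ is a homomorphism. Its image commutes with $E$, because $c$ is $E$-invariant. Hence
$$\widetilde V=\{f_vv:v\in V\}$$
is a subgroup of $G$, and the projection $G\to Q$ maps it isomorphically onto $V$.

**Step 3: $C_G(\widetilde V)$ is the subgroup $Z(V)\times\Gamma$ of $Q$.** This subgroup commutes with every $f_v$ and every $v$, so it centralizes $\widetilde V$.

Conversely, let $fg$ centralize $\widetilde V$, with $f\in T^\Omega$ and $g\in Q$. Projecting to $Q$ gives $g\in C_Q(V)$.

Fix $\omega\in\Omega$, put $j=c(\omega)$, and let $u\in U_j$. Then $u$ fixes $\omega$, and hence also $g\omega$. The $T^\Omega$-component of the equation $(fg)(f_uu)=(f_uu)(fg)$ is
$$f\cdot(gf_ug^{-1})=f_u\cdot(ufu^{-1}).$$
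Evaluating at $g\omega$ gives
$$f(g\omega)\,\phi(u)\,f(g\omega)^{-1}=f_u(g\omega)\qquad(u\in U_j).$$
If $c(g\omega)\neq j$, the right side would be $1$ for all $u\in U_j$, which is impossible because $\phi$ is nontrivial. So $c(g\omega)=j$, and the right side is $\phi(u)$. Then $f(g\omega)$ centralizes $\phi(U)$, so $f(g\omega)=1$.

Since $\omega$ was arbitrary, $f=1$ and $g$ preserves $c$. We also know that $F(gp)=F(p)$ and $\min F(p)\ne\max F(p)$. Hence, for every $O\in\mathcal O$, we have $p\in O$ if and only if $gp\in O$. By $(*)$, $g\in E$. Therefore $g\in C_E(V)=Z(V)\times\Gamma$.

**Step 4: normal subgroups.** Let $\Theta$ be a $Q$-orbit on $\Omega$. Since $T$ is nonabelian simple, $T^\Theta$ is a minimal normal subgroup of $G$. If $fg$ centralizes $T^\Theta$, then $g$ fixes $\Theta$ pointwise and $f|_\Theta=1$. In particular $Z(G)=1$.

Let $N$ be normal in $G$. For each $\Theta$, either $T^\Theta\subseteq N$, or $N\cap T^\Theta=1$ and then $N$ centralizes $T^\Theta$. So if $fg\in N$, then $f$ is supported on orbits $\Theta$ with $T^\Theta\subseteq N$. Hence $f\in N$ and $g\in N$. Thus the image of $N$ in $Q$ equals $N\cap Q$.

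If $N\supseteq Q$, then $N$ centralizes no $T^\Theta$, because $Q$ has no fixed point on $\Omega$. In that case $N=G$.

Now let $N$ be proper. The groups $\mathrm{Alt}(X_i)$ are nonabelian simple, so
$$N\cap Q=Q_I:=\prod_{i\notin I}\mathrm{Alt}(X_i)$$
for some nonempty $I\subseteq\{1,\dots,r\}$. Every nonempty $I$ occurs, for instance with $N=T^\Omega\rtimes Q_I$.

Since $V$ acts faithfully on each $X_i$, we have $Q_I\cap V=1$. Projecting to $Q$ shows that $N\cap\widetilde V=1$, which is (1). By Step 3,
$$N\cap C_G(\widetilde V)=Q_I\cap(Z(V)\times\Gamma)=\bigcap_{i\in I}D_i .$$
As $\mathcal F$ is closed under intersection, this gives (2). ∎

### 7.3. Completion of the proof

Take $G$ and $\widetilde V$ from Proposition 7.3, and a minimal twist $J$ of $k\widetilde V$ from Lemma 7.2. Then $H=(kG)^J$ is semisimple and triangular. Since $\Gamma$ commutes with $\widetilde V$, the group algebra $k\Gamma$ is a proper Hopf subalgebra of $H$.

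*Kernels.* Every normal subgroup $N$ of $G$ is the kernel of some representation $M$ of $G$. If $N=G$, then $H_M=H$. If $N\neq G$, then $H_M=k[N\cap C_G(\widetilde V)]$ by Proposition 7.3(1) and Lemma 7.1. By Proposition 7.3(2), the kernels of $H$ are exactly $H$ and the $kD$ with $D\in\mathcal F$.

*Simplicity.* Let $K\ne H$ be a normal Hopf subalgebra, and put $M=H/\!/K$. Then $H_M=K$ by (F1), and $I_M=HK^+$. The subgroup $N=\ker(G\to GL(M))$ is proper, because $H_M\neq H$.

Lemma 7.1 gives $\dim H/\!/K=|G/N|$, so $\dim K=|N|$. The same lemma gives $K=k[N\cap C_G(\widetilde V)]$. Therefore $N$ centralizes $\widetilde V$.

So the normal subgroup $C_G(N)$ contains $\widetilde V$. By Proposition 7.3(1) it equals $G$. Hence $N\subseteq Z(G)=1$, and $K=k$.

*Lattices.* Let $\mathcal L$ be a finite lattice with least element $\hat0$ and greatest element $\hat1\neq\hat0$. Let $\Gamma$ be the $\mathbb F_2$-vector space with basis $\mathcal L\setminus\{\hat0\}$. For $x\in\mathcal L$, let $D_x$ be the span of the basis elements $y\le x$.

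Then $D_{\hat0}$ is trivial and $D_x\cap D_y=D_{x\wedge y}$. Also $D_x\subseteq D_y$ if and only if $x\le y$. Apply the first part of the theorem to $\mathcal F=\{D_x:x\ne\hat1\}$. The map sending $\hat1$ to $H$ and every other $x$ to $kD_x$ is an isomorphism from $\mathcal L$ onto the set of kernels, ordered by inclusion. ∎

**Corollary 7.4.** *For every nontrivial finite group $\Gamma$, the group algebra $k\Gamma$ is the non-normal kernel of an irreducible character of a simple semisimple Hopf algebra.*

*Proof.* Take $\mathcal F=\{1,\Gamma\}$. The kernels form the chain $k\subset k\Gamma\subset H$. Every kernel is a finite intersection of kernels of irreducible characters, so $k\Gamma$ is itself the kernel of an irreducible character. It is not normal because $H$ is simple. ∎
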